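# Short proofs of the entropy and Fisher information inequalities for Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskenazis and Gavalakis proved that the Rényi entropy of order $\alpha\ge1$ of a weighted sum of Gaussian mixtures is concave in the squared weights. We derive this from one tangent-line inequality and scaling, for all $\alpha$ at once. We also reprove their central limit theorem for the Fisher information matrix. Deleting one summand replaces their use of Schatten classes, Rademacher type and complex interpolation. It also removes the dependence on the dimension and improves the rate from $n^{-\delta^2/(1+\delta)^2}$ to $n^{-\delta}$.

## 1. Known results and what is new

A *Gaussian mixture* in $\mathbb R^d$ is a random vector distributed as $V^{1/2}Z$, where $V$ is a random positive definite matrix and $Z$ is an independent standard Gaussian vector. Its density is $f_V=\mathbb E\gamma_V$, where $\gamma_v$ is the centered Gaussian density with covariance $v$. For independent mixtures $X_i=V_i^{1/2}Z_i$, conditioning on the $V_i$ gives

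$$\sum_i a_iX_i\ \overset{d}{=}\ \Big(\sum_i a_i^2V_i\Big)^{1/2}Z. \tag{1}$$

### Entropy

Let $d=1$. For $X$ with density $f$, set $h_1(X)=-\int f\log f$, and $h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha$ for $\alpha>1$.

We allow infinite values and put $h_1=-\infty$ when $\int(f\log f)_+=\infty$. As usual, concavity imposes no condition on a segment with an endpoint of value $-\infty$.

Eskenazis, Nayar and Tkocz [ENT, Theorem 8] showed that $h_\alpha(\sum a_iX_i)$ is Schur concave in $(a_i^2)$ for i.i.d. Gaussian mixtures, by a method close to that of Yu [Y]. The main theorem of Eskenazis and Gavalakis strengthens this.

**Theorem A** ([EG, Theorem 2]). *Let $X_1,\dots,X_n$ be independent scalar Gaussian mixtures and let $\alpha\ge1$. Then*

$$(a_1^2,\dots,a_n^2)\longmapsto h_\alpha\Big(\sum_i a_iX_i\Big)$$

*is concave on the simplex $\sum a_i^2=1$.*

The case $n=2$, $\alpha=1$ is [EG, Theorem 1]. Ball, Nayar and Tkocz [BNT] had conjectured that concavity for i.i.d. log-concave variables; a recent preprint [L] gives counterexamples in that class.

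We prove Theorem A through the following inequality. For a positive random variable $V$, write

$$N(V)=\exp\big(2h_\alpha(\sqrt V Z)\big)\in[0,\infty].$$

**Theorem A′.** *Let $\alpha\ge1$, and let $U,V$ be positive random variables with any joint law and with $N(U),N(V)>0$. Then*

$$N(U+V)\ge N(U)+N(V).$$

The proof in [EG] has two separate calculations. The Shannon case uses the variational formula for entropy. The Rényi case uses a multiplicative estimate followed by three applications of Hölder's inequality.

Our simplification is to prove only that the single set $\{N\ge1\}$ is convex. The logarithm outside the Rényi integral then disappears, and one display, (4) below, replaces both calculations. Scaling does the rest.

We share with [ENT, EG] the observation that $t\mapsto f_V(\sqrt t)$ is log-convex, which takes one line to prove. The scaling step is familiar from the proof of Minkowski's inequality. Theorem A′ is not stated in [EG], though their argument combined with scaling would also give it.

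### Fisher information

For a weakly differentiable density $f$ on $\mathbb R^d$, let

$$\mathcal I(f)=\int_{\{f>0\}}\frac{\nabla f\,\nabla f^{T}}{f}.$$

Write $\|\cdot\|$ for the operator norm and $\preceq$ for the positive semidefinite order.

The other principal result of [EG] is their Theorem 7. Let $\delta\in(0,1]$, and let the $X_i$ be i.i.d. mixtures with $\mathbb E\|V_1\|^{1+\delta}$ and $\mathbb E\|V_1^{-1}\|^{1+\delta}$ finite. For a unit vector $a$, put $S=\sum a_iX_i$ and $\Sigma=\operatorname{Cov}S$. They prove

$$\big\|\Sigma^{1/2}\mathcal I(S)\Sigma^{1/2}-I\big\|\le C\log^\delta(d+1)\,\|a\|_{2+2\delta}^{2\delta/(1+\delta)}, \tag{2}$$

where the constant produced by their proof depends on these two moments. They ask for sharper rates. Our shorter argument gives the following new bound.

**Theorem B.** *Let $\delta\in(0,1]$. Let $X_i=V_i^{1/2}Z_i$ be independent Gaussian mixtures in $\mathbb R^d$, not necessarily identically distributed, with*

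$$\mathbb E\|V_i\|^{1+\delta}\le M,\qquad \mathbb E\|V_i^{-1}\|^{1+\delta}\le m.$$

*For every unit vector $a$, the sum $S=\sum a_iX_i$ and its covariance $\Sigma$ satisfy*

$$\big\|\Sigma^{1/2}\mathcal I(S)\Sigma^{1/2}-I\big\|\le 8Mm\,\|a\|_{2+2\delta}^{2+2\delta}.$$

Since $\|a\|_{2+2\delta}\le1$ and $\log^\delta(d+1)\ge\log2$, this implies (2) with $C=8Mm/\log 2$.

For equal weights the bound is $8Mm\,n^{-\delta}$. When $\delta<1$ this exponent is optimal, by the scalar Gaussian mixture examples of Bobkov, Chistyakov and Götze [BCG, Section 14].

The proof of (2) in [EG] has two parts, and we replace both.

- Jensen's inequality for $\mathcal I$ [EG, Proposition 4] is proved there by lower semicontinuity and a compactness argument from [BCG, B]. We use Fubini and Cauchy–Schwarz.
- The expected inverse of $\sum a_i^2V_i$ is estimated there using the type constants of Schatten classes, complex interpolation, symmetrization and an optimized truncation. We use one identity, (7) below.

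I know of no earlier simplification of the proofs in [EG]. The proofs below use no result from the cited papers.

## 2. Proof of Theorems A′ and A

On $(0,\infty)$ define the convex function

$$\Phi(u)=u\log u\quad(\alpha=1),\qquad \Phi(u)=u^\alpha-u\quad(\alpha>1).$$

Directly from the definitions, for $c>0$,

$$N(cV)=cN(V),\qquad\qquad N(V)\ge1\iff\int\Phi(f_V)\le0. \tag{3}$$

**The set $\{N\ge1\}$ is convex.** Suppose $N(V_0),N(V_1)\ge1$. Let $W=\lambda_0V_0+\lambda_1V_1$ with $\lambda_i>0$ and $\lambda_0+\lambda_1=1$. Write $f=f_W$ and $f_i=f_{V_i}$, and take $Z$ independent of $(V_0,V_1)$.

For $t>0$, the function $f(\sqrt t)=\mathbb E[(2\pi W)^{-1/2}e^{-t/(2W)}]$ is finite and positive, and it is log-convex by Hölder's inequality. Its logarithm and its positive powers are therefore convex. Hence $\psi(t)=\Phi'(f(\sqrt t))$ is convex. Since $\Phi$ lies above its tangent lines,

$$\sum_i\lambda_i\int\big(\Phi(f_i)-\Phi(f)\big)\ \ge\ \sum_i\lambda_i\int\Phi'(f)(f_i-f)\ =\ \mathbb E\Big[\sum_i\lambda_i\psi(V_iZ^2)-\psi(WZ^2)\Big]\ \ge\ 0. \tag{4}$$

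Thus $\int\Phi(f)\le0$, that is, $N(W)\ge1$. Integrability is checked below.

**Scaling.** Take finite $s,t$ with $0<s\le N(U)$ and $0<t\le N(V)$. By (3), both $U/s$ and $V/t$ lie in $\{N\ge1\}$. So does their convex combination $(U+V)/(s+t)$. Hence $N(U+V)\ge s+t$, which proves Theorem A′.

By (1), the function in Theorem A is $w\mapsto\frac12\log N(\sum w_iV_i)$. It is concave because, whenever $N(U),N(V)>0$ and $0<\lambda<1$,

$$N\big(\lambda U+(1-\lambda)V\big)\ge\lambda N(U)+(1-\lambda)N(V)\ge N(U)^\lambda N(V)^{1-\lambda}.$$

**Integrability in (4).** This check is needed only because we make no finiteness assumptions.

Put $V^*=\max(V_0,V_1)$ and $c=\min(\lambda_0,\lambda_1)$. Then $cV^*\le W\le V^*$, so $\gamma_W\le c^{-1/2}\gamma_{V^*}$. Hence $f\le C\max(f_0,f_1)$ with $C=2c^{-1/2}$. The positive part $\Phi_+$ is nondecreasing and $\Phi(Cu)=C^\alpha\Phi(u)+\Phi(C)u$, so $\Phi_+(f)$ is integrable.

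If $\int\Phi(f)=-\infty$, then $N(W)\ge1$ already. Otherwise $\Phi(f)$ and $f\Phi'(f)=\alpha\Phi(f)+\Phi'(1)f$ are integrable. The pointwise tangent inequality then bounds $f_i\Phi'(f)$ above by an integrable function. So every term of (4) is well defined in $[-\infty,\infty)$. ∎

The case $\alpha=\infty$ follows by taking the limit.

**Remark.** For Shannon entropy one can bypass even the log-convexity. Let $\xi=\sqrt WZ$ and $\xi_i=\sqrt{V_i}Z$, where now $V_0,V_1$ are arbitrary with $h_1(\xi_i)$ finite. Put $G=\prod_i f_i(\xi_i)^{\lambda_i}$. For every constant $v>0$ we have the identity $\gamma_v(\xi)=\prod_i\gamma_v(\xi_i)^{\lambda_i}$, so the AM–GM inequality gives

$$\mathbb E\,\frac{\gamma_v(\xi)}{G}\le\sum_i\lambda_i\,\mathbb E\,\frac{\gamma_v(\xi_i)}{f_i(\xi_i)}=1.$$

Integrating in $v$ against the law of $W$ gives $\mathbb E[f(\xi)/G]\le1$. Hence $\mathbb E\log(f(\xi)/G)\le0$, which says $h_1(\xi)\ge\sum\lambda_ih_1(\xi_i)$.

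## 3. Proof of Theorem B

The first lemma is the Cauchy–Schwarz argument that goes back to Stam and Blachman for convolutions. In [EG, Theorem 9] it is applied to scalar dilations. It works in full generality.

**Lemma 1.** *Let $(g_\theta)$ be a jointly measurable family of $C^1$ densities on $\mathbb R^d$, and let $\pi$ be a probability measure with $\int\|\mathcal I(g_\theta)\|\,d\pi<\infty$. Then $f=\int g_\theta\,d\pi$ has weak gradient $\int\nabla g_\theta\,d\pi$, and*

$$\mathcal I(f)\preceq\int\mathcal I(g_\theta)\,d\pi.$$

*Proof.* Since $g_\theta\ge0$, its gradient vanishes wherever $g_\theta$ does; we read $0/0$ as $0$. By Cauchy–Schwarz, $\int|\nabla g_\theta|\,dx\le(\operatorname{tr}\mathcal I(g_\theta))^{1/2}$, which is $\pi$-integrable. Fubini's theorem, applied against test functions, gives the formula for $\nabla f$.

For $u\in\mathbb R^d$, Cauchy–Schwarz now gives, almost everywhere,

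$$\langle u,\nabla f\rangle^2\le f\int\frac{\langle u,\nabla g_\theta\rangle^2}{g_\theta}\,d\pi.$$

Divide by $f$ and integrate over $\{f>0\}$. ∎

This contains [EG, Proposition 4], where $\pi$ is a Borel measure on the smooth densities in $L^1$. Indeed, $(g,x)\mapsto g(x)$ is jointly measurable there, as the limit of averages over small balls.

The second lemma uses the leave-one-out device, which is standard in random matrix theory; see [DLDM] for its use in estimating expected inverses.

**Lemma 2.** *Let the $V_i$ be as in Theorem B and put $p=1+\delta$. Let $w$ be a probability vector, $A=\sum w_iV_i$ and $\Sigma=\mathbb EA$. Then*

$$\big\|\Sigma\,\mathbb E[A^{-1}]-I\big\|\le8Mm\sum_iw_i^p.$$

*Proof.* For every probability vector $q$ we have $\lambda_{\min}(\sum q_jV_j)\ge\sum q_j\lambda_{\min}(V_j)$. Since $t^{-p}$ is decreasing and convex,

$$\mathbb E\Big\|\Big(\sum_jq_jV_j\Big)^{-1}\Big\|^p\le\sum_jq_j\,\mathbb E\|V_j^{-1}\|^p\le m. \tag{5}$$

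Also $Mm\ge1$, by Cauchy–Schwarz and $\|V_1\|\|V_1^{-1}\|\ge1$. So if some $w_i>1/2$, the norm in the lemma is at most $(Mm)^{1/p}+1\le2Mm\le8Mm\,w_i^p$.

Now suppose all $w_i\le1/2$. Put $B_i=A-w_iV_i$ and $b_i=\|B_i^{-1}\|$. Then $B_i$ is independent of $V_i$, and (5) gives $\mathbb Eb_i^p\le(1-w_i)^{-p}m\le4m$.

Since $A\succeq B_i$, both $A^{-1}$ and $B_i^{-1}$ lie between $0$ and $b_iI$. Moreover $B_i^{-1}-A^{-1}=w_iB_i^{-1}V_iA^{-1}$. Using $\min(1,x)\le x^\delta$, we get

$$\|B_i^{-1}-A^{-1}\|\le b_i\min\big(1,\,w_i\|V_i\|b_i\big)\le w_i^\delta\,\|V_i\|^\delta\,b_i^{p}. \tag{6}$$

Independence gives $\mathbb E[(V_i-\mathbb EV_i)B_i^{-1}]=0$. Therefore

$$\Sigma\,\mathbb E[A^{-1}]-I=\mathbb E\big[(\Sigma-A)A^{-1}\big]=\sum_iw_i\,\mathbb E\big[(V_i-\mathbb EV_i)(B_i^{-1}-A^{-1})\big]. \tag{7}$$

All these expectations exist, because $\|V_i-\mathbb EV_i\|\,b_i$ is a product of independent integrable variables.

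By (6) and independence, the $i$-th summand in (7) has norm at most

$$w_i^p\,\Big(\mathbb E\|V_i\|^p+\mathbb E\|V_i\|\cdot\mathbb E\|V_i\|^\delta\Big)\,\mathbb Eb_i^p\le w_i^p\cdot2M\cdot4m.$$

Summing over $i$ proves the lemma. ∎

*Proof of Theorem B.* Take $w_i=a_i^2$. By (1), $S$ has density $f=\mathbb E\gamma_A$ and covariance $\Sigma=\mathbb EA$. Since $\mathcal I(\gamma_A)=A^{-1}$, Lemma 1 and (5) give $\mathcal I(S)\preceq\mathbb E[A^{-1}]$.

We also have the Cramér–Rao bound $\mathcal I(S)\succeq\Sigma^{-1}$. To see it, integrate by parts to get $\int x\,\nabla f^T\,dx=-I$, and expand

$$0\preceq\int\Big(\frac{\nabla f}f+\Sigma^{-1}x\Big)\Big(\frac{\nabla f}f+\Sigma^{-1}x\Big)^Tf\,dx=\mathcal I(S)-\Sigma^{-1}.$$

The integration by parts is valid because $\int|x||\nabla f|\le(\operatorname{tr}\Sigma\cdot\operatorname{tr}\mathcal I(S))^{1/2}<\infty$.

Together these bounds give

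$$0\preceq\Sigma^{1/2}\mathcal I(S)\Sigma^{1/2}-I\preceq\Sigma^{1/2}\,\mathbb E[A^{-1}]\,\Sigma^{1/2}-I.$$

The last matrix is symmetric, so its norm equals its spectral radius. It is similar to $\Sigma\,\mathbb E[A^{-1}]-I$, whose spectral radius is at most $8Mm\sum|a_i|^{2+2\delta}$ by Lemma 2. ∎

No dimension appears because the fluctuations cancel inside the expectation in (7), before any norm is taken. The logarithm in (2) comes from estimating $\|A-\mathbb EA\|$, which we never need.
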